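\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}_\alpha}
\newcommand{\cL}{\mathrm{lip}_\alpha}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Closed ideals in Dirichlet--Lipschitz algebras]
{Closed ideals in Dirichlet--Lipschitz algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bouya's theorem that every
closed ideal of $\cD\cap\cL$ is standard. The approximation theorem
behind it is derived from a single identity for Toeplitz operators.
\end{abstract}
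\maketitle

\section{Introduction}

Let $\D$ be the unit disk and $\T$ the unit circle, with normalized
area measure $dA$ and normalized arc length $dm$. Fix $0<\alpha<1$.
For $f$ analytic on $\D$, put
$$D(f):=\int_\D|f'|^2\,dA=\sum_{n\geq1}n|\hat f(n)|^2,\qquad
[f]_\alpha:=\sup_{z\in\D}(1-|z|)^{1-\alpha}|f'(z)|.$$
The Dirichlet space $\cD$ is defined by the condition $D(f)<\infty$,
and $\cL$ by the condition $(1-|z|)^{1-\alpha}|f'(z)|\to0$ as
$|z|\to1$. By a theorem of Hardy and Littlewood
\cite[Chapter 5]{Dur}, each $f\in\cL$ extends continuously to
$\overline\D$ and satisfies
\begin{equation}\label{HL}
|f(z)-f(w)|\leq C_\alpha[f]_\alpha|z-w|^\alpha
\qquad(z,w\in\overline\D).
\end{equation}
We work in the Banach algebra $\cA:=\cD\cap\cL$, normed by
$$\|f\|:=\|f\|_\infty+[f]_\alpha+D(f)^{1/2}.$$
A nonzero $f\in\cA$ factors as $U_fO_f$, with $U_f$ inner, $O_f$
outer and $O_f(0)>0$. Its zero set on $\T$ is denoted by $E_f$. For a
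nonzero closed ideal $\cI$, let $E_\cI$ be the intersection of the
sets $E_f$, and $U_\cI$ the greatest common divisor of the functions
$U_f$, as $f$ runs through $\cI\setminus\{0\}$.

In the disk algebra these two data determine the ideal, by the
Beurling--Rudin theorem. The same was proved by Korenblum \cite{Kor}
for the algebra of functions with derivative in $H^2$, and by Matheson
\cite{Mat} for $\cL$; see \cite{Shi} for other algebras of smooth
functions. Bouya \cite{Bou} proved the following theorem for
$0<\alpha\leq1/2$. For $\alpha>1/2$ one has $\cA=\cL$, and it is
Matheson's theorem.

\begin{theo}\label{ideals}
Every nonzero closed ideal $\cI$ of $\cA$ is standard, that is,
$$\cI=\{f\in\cA:\ f=0\text{ on }E_\cI\text{ and }
f/U_\cI\in H^\infty\}.$$
\end{theo}

(The zero ideal corresponds to $E_\cI=\T$.) The resolvent method
reduces Theorem \ref{ideals} to an approximation theorem, whose proof
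takes up most of \cite{Bou}. Write $d(\zeta,E)$ for the Euclidean
distance from $\zeta$ to $E$, with $d(\zeta,\emptyset):=2$.

\begin{theo}\label{approx}
Given $f\in\cA\setminus\{0\}$ and $M>0$, there are $g_n\in\cA$ such
that $\|fg_n-f\|\to0$ and
$$|g_n(\zeta)|\leq C_n\,d(\zeta,E_f)^M\qquad(\zeta\in\T).$$
\end{theo}

Bouya follows Korenblum's method. He restricts $\log|f|$ to unions of
complementary arcs of $E_f$, takes the Lipschitz bounds for the
resulting functions from \cite{Mat}, and estimates their Dirichlet
integrals on four regions in each sector. The simplest earlier proof
that we know of, and the closest to ours, is due to Bahajji-El Idrissi
and El-Fallah \cite{BE}. It also covers superharmonically weighted
Dirichlet spaces, and the result was extended to Besov spaces in
\cite{BA}. It goes through inequalities for cut-off outer functions,
such as the one with modulus $\min(|f|,|f|^2)$. Inequalities of this
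kind originate with Richter and Sundberg \cite{RS} and Aleman
\cite{Ale}, and rest on expressions for the norm of an outer function
in terms of its modulus; we rely here on the account in
\cite[Section 2]{BEEH}.

We keep from these works the idea of modifying $|f|$ where it is
small. Our observation is that, if the modified modulus is
$(|f|^2+\eps^2)^{1/2}$, then no such expression or inequality is
needed. The corresponding outer function is, up to an additive
constant, the image of $f$ under a co-analytic Toeplitz operator; see
\eqref{key}. The nonlinear estimates are thus replaced by the
elementary boundedness of these linear operators. The same
boundedness shortens the resolvent argument, which no longer needs the
removal of Blaschke factors in \cite[Lemma 3.1]{Bou} or the
Beurling--Rudin theorem.

Besides \eqref{HL}, we quote only textbook facts, chiefly about the
Smirnov class
$N^+:=\{u/v:\ u,v\in H^\infty,\ v\text{ outer}\}$
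\cite[Chapters 2 and 3]{Dur}. Each nonzero $u\in N^+$ has an
inner--outer factorization, unique up to unimodular constants, and
$\log^+|u|$ has bounded means on the circles $|z|=r<1$. A function in
$N^+$ with bounded boundary values is in $H^\infty$. The Cauchy
integral of a finite complex measure on $\T$ belongs to $H^p$ for
$0<p<1$, and hence to $N^+$.

\section{Approximation of functions in $\cA$}

We first record two elementary properties of $\cA$. Put
$f_t(z):=f(tz)$. Then
\begin{equation}\label{basic}
\|z^n\|\leq2(n+1),\qquad
\lim_{t\to1^-}\|f_t-f\|=0\quad(f\in\cA).
\end{equation}
Indeed, $D(f_t-f)\to0$ by the coefficient formula. Also
$[f_t-f]_\alpha\to0$, because $f_t'\to f'$ locally uniformly and
$(1-|z|)^{1-\alpha}|f_t'(z)|\leq(1-|tz|)^{1-\alpha}|f'(tz)|$, which is
small when $|tz|$ is near $1$. By \eqref{basic}, the Taylor series of
$f_t$ converges in norm for $0<t<1$, and the polynomials are dense in
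$\cA$.

For $f\in\cA\setminus\{0\}$ and $\eps\geq0$, consider the bounded
outer function
$$V_\eps(z):=\exp\Big\{\frac12\int_\T\frac{\zeta+z}{\zeta-z}
\log\big(|f(\zeta)|^2+\eps^2\big)\,dm(\zeta)\Big\}.$$
Thus $V_0=O_f$, and
\begin{equation}\label{order}
|f|\leq|V_0|\leq|V_\eps|\quad\text{and}\quad\eps\leq|V_\eps|
\qquad\text{on }\D.
\end{equation}

\begin{theo}\label{outer}
We have $V_\eps\in\cA$ for all $\eps\geq0$, and $\|V_\eps-V_0\|\to0$
as $\eps\to0$.
\end{theo}

Let $P$ be the orthogonal projection of $L^2(\T)$ onto $H^2$, and set
$T_{\bar h}f:=P(\bar hf)$ for $h\in H^\infty$. Theorem \ref{outer}
comes from the following classical fact, known as Havin's K-property
(see \cite{Hav,Sha}).

\begin{lem}\label{toeplitz}
If $f\in\cA$ and $h\in H^\infty$, then $T_{\bar h}f\in\cA$ and
$$\|T_{\bar h}f\|\leq C_\alpha\|h\|_\infty\|f\|.$$
For fixed $f$, the set $\{T_{\bar h}f:\ \|h\|_\infty\leq1\}$ is
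relatively compact in $\cA$.
\end{lem}

Both statements are proved in Section \ref{last}.

\begin{proof}[Proof of Theorem \ref{approx}]
Fix an integer $N\geq M/\alpha$. For $\eps>0$ put
$q=q_\eps:=V_0/V_\eps$. By \eqref{order}, Theorem \ref{outer} and the
quotient rule, $q\in\cA$ and $|q|\leq1$. Since $V_0$ has no zeros in
$\D$, we have $q\to1$ locally uniformly as $\eps\to0$. By continuity
$|V_0|=|f|$ everywhere on $\T$, so \eqref{HL} gives
$$|q(\zeta)|^N\leq\eps^{-N}|f(\zeta)|^N\leq C_\eps\,d(\zeta,E_f)^M
\qquad(\zeta\in\T).$$
Next, $|f|\leq|V_\eps|$, $|1-q^N|\leq N|1-q|$ and
$V_\eps q'=(1-q)V_0'+q(V_0-V_\eps)'$. Hence, on $\D$,
\begin{align*}
|fq^N-f|&\leq N|V_\eps-V_0|,\\
|(fq^N-f)'|&\leq N|(V_\eps-V_0)'|+N|1-q|\big(|f'|+|V_0'|\big).
\end{align*}
Theorem \ref{outer} takes care of the terms containing $V_\eps-V_0$.
The last term tends to $0$ in $L^2(dA)$ by dominated convergence.
Multiplied by $(1-|z|)^{1-\alpha}$, it tends to $0$ uniformly on $\D$:
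near $\T$ use $|1-q|\leq2$ and $f,V_0\in\cL$, and on compact subsets
use $q\to1$. Therefore $\|fq_\eps^N-f\|\to0$, and we may take
$g_n:=q_{1/n}^N$.
\end{proof}

\section{The resolvent method}

The scheme of this section is the classical one of Beurling, Carleman
and Domar, also used in \cite{Bou}. The growth lemma below is a
version of \cite[Lemmas 5.8 and 5.9]{TW}. We include a proof.

\begin{lem}\label{growth}
Let $E\subset\T$ be closed and let $R$ be analytic on $\C\setminus E$.
Suppose that $R|_\D\in N^+$ and that
$|R(\lambda)|\leq C(|\lambda|-1)^{-2}$ for $1<|\lambda|<4$. Then there
is a constant $C'$ such that
$$|R(r\zeta)|\leq C'd(\zeta,E)^{-6}
\qquad(\zeta\in\T\setminus E,\ 1\leq r\leq2).$$
\end{lem}

\begin{proof}
We may assume $C\geq1$. The function $u:=\log^+|R|$ is subharmonic off
$E$, and the hypotheses give $L:=\int_{|\lambda|<4}u\,dA<\infty$.
After a rotation, $\zeta=1$. Put $s:=d(1,E)/4\leq1/2$ and $c:=r+s^3$.
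The half-disk
$$\Omega:=\{\lambda:\ |\lambda-c|<s,\ \operatorname{Re}\lambda<c\}$$
contains $r$. Since $|r-\xi|\geq|1-\xi|$ for $\xi\in\T$, the disk
$|\lambda-r|\leq3s$ misses $E$. It lies in $\{|\lambda|<4\}$ and
contains every disk of radius $s$ centered in $\overline\Omega$. The
sub-mean value inequality therefore gives $u\leq L/s^2$ on
$\overline\Omega$.

On the diameter of $\Omega$ we have $|\lambda|\geq1+s^3$, so
$u\leq\log(Cs^{-6})$ there. The harmonic measure of the semicircle at
$\lambda\in\Omega$ is
$\frac4\pi\operatorname{Re}\arctan\frac{c-\lambda}{s}$, which is at
most $2s^2$ at $\lambda=r$. By the maximum principle,
$u(r)\leq\log(Cs^{-6})+2L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}]
One inclusion holds by definition. For the other, assume
$\cI\neq\cA$ and write $E:=E_\cI$, $U:=U_\cI$. Let
$f\in\cA\setminus\{0\}$ vanish on $E$ and satisfy $f/U\in H^\infty$,
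and let $\varphi$ be a continuous linear functional on $\cA$ that
vanishes on $\cI$. By the Hahn--Banach theorem, it suffices to show
that $\varphi(f)=0$.

\smallskip
\emph{Step 1: the resolvent.}
Let $\pi:\cA\to\cA/\cI$ be the quotient map, and regard $\varphi$ also
as a functional on $\cA/\cI$. Let $Z$ be the common zero set of $\cI$
in $\overline\D$. Since $\cI\neq\{0\}$, the set $Z\cap\D$ is discrete
and $m(E)=0$. By \eqref{basic} and the density of the polynomials,
every character of $\cA$ is evaluation at a point of $\overline\D$.
So the spectrum of $\pi(z)$ lies in $Z$, and
$$R(\lambda):=\varphi\big(\pi(f)(\lambda-\pi(z))^{-1}\big)$$
is analytic on $\C\setminus Z$. For $|\lambda|>1$ we have
\begin{equation}\label{series}
R(\lambda)=\sum_{n\geq0}\varphi(z^nf)\lambda^{-n-1}.
\end{equation}
By \eqref{basic}, $|R(\lambda)|\leq C(|\lambda|-1)^{-2}$ for
$1<|\lambda|<4$.

\smallskip
\emph{Step 2: $R$ extends analytically to $\D$, and $R|_\D\in N^+$.}
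For $g\in\cA$ and $\lambda\in\D$, put
$$L_\lambda g:=\frac{g-g(\lambda)}{z-\lambda}
=T_{\bar h_\lambda}g\in\cA,\qquad\text{where }
h_\lambda(z):=\frac{z}{1-\bar\lambda z}.$$
By Lemma \ref{toeplitz} and the Hahn--Banach and Riesz theorems, there
is a finite complex measure $\mu_g$ on $\T$ such that
$\varphi(T_{\bar h}g)=\int\bar h\,d\mu_g$ for all $h$ in the disk
algebra. Hence the function
$$K_g(\lambda):=\varphi(L_\lambda g)
=\int_\T\frac{d\mu_g(\zeta)}{\zeta-\lambda}$$
belongs to $N^+$.

Now let $g\in\cI\setminus\{0\}$ and $\lambda\in\D\setminus Z$. In
$\cA$ we have
$$g(\lambda)f-f(\lambda)g
=(\lambda-z)\big(f(\lambda)L_\lambda g-g(\lambda)L_\lambda f\big).$$
Apply $\pi$, multiply by $(\lambda-\pi(z))^{-1}$ and apply $\varphi$.
This gives $gR=fK_g-gK_f$ on $\D\setminus Z$. So $S:=R+K_f$ satisfies
\begin{equation}\label{smirnov}
\frac{U_g}{U}\,S=\frac fU\cdot\frac{K_g}{O_g}\in N^+
\qquad(g\in\cI\setminus\{0\}).
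\end{equation}
If $S\not\equiv0$, one instance of \eqref{smirnov} shows that
$S=\theta_1O/\theta_2$, where $O$ is outer and $\theta_1,\theta_2$ are
relatively prime inner functions. By \eqref{smirnov} and uniqueness of
factorization, $\theta_2$ divides $\theta_1U_g/U$, and hence $U_g/U$,
for every $g\in\cI\setminus\{0\}$. The definition of $U$ forces
$\theta_2$ to be constant. Thus $S$ and $R=S-K_f$ belong to $N^+$. In
particular $R$ is analytic on $\C\setminus E$, and Lemma \ref{growth}
applies to it.

\smallskip
\emph{Step 3: conclusion.}
Let $k\in\cA$ satisfy $|k(\zeta)|\leq Cd(\zeta,E)^6$ on $\T$. By
\eqref{series},
$$\varphi(fk_{1/r})=\sum_{n\geq0}\hat k(n)r^{-n}\varphi(z^nf)
=\int_\T r\zeta\,k(\zeta)R(r\zeta)\,dm(\zeta)\qquad(1<r\leq2).$$
By Lemma \ref{growth} the integrands are uniformly bounded. Letting
$r\to1$ and using \eqref{basic}, we get
$$\varphi(fk)=\int_\T\zeta\,k(\zeta)R(\zeta)\,dm(\zeta).$$
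The function $zkR$ is in $N^+$ and has bounded boundary values, so it
is in $H^\infty$. It vanishes at the origin, so $\varphi(fk)=0$. Since
$E\subset E_f$, we may take for $k$ the functions $g_n$ of Theorem
\ref{approx} with $M=6$. Hence $\varphi(f)=\lim_n\varphi(fg_n)=0$.
\end{proof}

\section{Proof of Theorem \ref{outer}}\label{last}

\subsection{The Toeplitz estimate}

\begin{proof}[Proof of Lemma \ref{toeplitz}]
Assume $\|h\|_\infty\leq1$ and put $F:=T_{\bar h}f$. For $u\in H^2$ we
have $D(u)=\sum_{n\geq1}\|T_{\bar z}^nu\|_{H^2}^2$. The operator
$T_{\bar h}$ is a contraction of $H^2$ that commutes with
$T_{\bar z}$, so $D(F)\leq D(f)$.

Differentiating the Cauchy integral for $P$, and using that $P\bar h$
is constant, we find
$$F'(z)=\int_\T
\frac{\overline{\zeta h(\zeta)}\,\big(f(\zeta)-f(z)\big)}
{(1-\bar\zeta z)^2}\,dm(\zeta).$$
Since $\alpha<1$, it follows from \eqref{HL} that
$$|F'(z)|\leq C_\alpha[f]_\alpha\int_\T|\zeta-z|^{\alpha-2}\,dm(\zeta)
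\leq C'_\alpha[f]_\alpha(1-|z|)^{\alpha-1}.$$
Finally, $|F(0)|\leq\|f\|_\infty$ and
$\|F\|_\infty\leq|F(0)|+[F]_\alpha/\alpha$. This proves the norm
estimate.

Given $\delta>0$, choose a polynomial $p$ with $\|f-p\|<\delta$. The
functions $T_{\bar h}p$, $\|h\|_\infty\leq1$, form a bounded set of
polynomials of degree at most $\deg p$, and
$\|T_{\bar h}f-T_{\bar h}p\|\leq C_\alpha\delta$. As $\delta$ is
arbitrary, the functions $T_{\bar h}f$ belong to $\cA$ and form a
totally bounded set.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{outer}]
Put $b_\eps:=f/V_\eps$, so that $\|b_\eps\|_\infty\leq1$ by
\eqref{order}. Almost everywhere on $\T$,
$$V_\eps\overline{V_\eps}=f\bar f+\eps^2.$$
Dividing by $\overline{V_\eps}$ and applying $P$, we obtain
\begin{equation}\label{key}
V_\eps=T_{\bar b_\eps}f+\frac{\eps^2}{V_\eps(0)}\qquad(\eps\geq0).
\end{equation}
Here we used that $V_\eps(0)>0$, and that $1/V_\eps\in H^\infty$ when
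$\eps>0$. By \eqref{order}, the constant in \eqref{key} lies in
$[0,\eps]$. Lemma \ref{toeplitz} now shows that every $V_\eps$ belongs
to $\cA$, and that $\{V_\eps:\ 0\leq\eps\leq1\}$ is relatively compact
in $\cA$. As $\eps\to0$ we have $V_\eps\to V_0$ pointwise on $\D$, by
dominated convergence, since $\log|f|\in L^1(\T)$. So $V_0$ is the
only cluster point in norm, and $\|V_\eps-V_0\|\to0$.
\end{proof}

\begin{rem}
For $\eps=0$, formula \eqref{key} reads $O_f=T_{\bar U_f}f$, which is
the classical way of dividing by an inner factor \cite{Hav,Sha}. We
have applied that device to the vector function $(f,\eps)$. Its inner
part $(f/V_\eps,\eps/V_\eps)$ is the pair in Sarason's canonical
representation of $f/\eps$ as a quotient \cite{Sar}.
\end{rem}

\begin{rem}
If the term $D(f)^{1/2}$ is dropped from the norm, the same arguments
prove Matheson's theorem for $\cL$, for every $0<\alpha<1$.
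\end{rem}

\end{document}
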